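# Noisy Sorting at the Minimax Rate in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of a ranking of $n$ items from noisy pairwise comparisons. Each pair is observed at most once, with probability $p$, and the error probabilities are unknown and may differ across pairs. When every comparison is correct with probability at least $1/2+\lambda$, Mao, Weed and Rigollet (2018) showed that the minimax Kendall risk has order $\min\{n/(p\lambda^2),n^2\}$. They left open whether this rate can be attained in polynomial time. We show that it can, for all $p$ and $\lambda$, with no logarithmic loss and without knowledge of $\lambda$. Our procedure, sequential-test halving (STH), reads comparisons until a semidefinite sign test accepts, and then halves a bound on the average rank error. More generally, if items $k$ ranks apart are compared with signal at least $b(k)$, the average rank error of STH is at most a constant times the smallest $k$ with $pk\,b(k)^2\ge1$. We prove a matching lower bound. The procedure also produces a confidence sequence for the ranking that is valid under weak stochastic transitivity alone.

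## 1 Introduction

Braverman and Mossel (2008) posed the problem of sorting $n$ items when comparisons are noisy and cannot be repeated. The items have unknown ranks $\theta=(\theta_1,\dots,\theta_n)$, a permutation of $\{1,\dots,n\}$. The outcomes of different pairs are independent and satisfy

$$Y_{ij}=-Y_{ji}\in\{-1,1\},\qquad \mathbb E Y_{ij}=f_{ij},\tag{1.1}$$

where $Y_{ij}=1$ means that $i$ is reported above $j$. Each pair is observed with a known probability $p\in(0,1]$, independently of everything else. The unknown means obey the sign condition

$$(\theta_i-\theta_j)f_{ij}\ge0\quad\text{for all }i\ne j,\tag{1.2}$$

also called weak stochastic transitivity. The *general noisy sorting model* strengthens this to

$$\operatorname{sign}(\theta_i-\theta_j)\,f_{ij}\ge2\lambda\quad\text{for all }i\neq j.\tag{1.3}$$

Mao, Weed and Rigollet (2018) determined the minimax rate under (1.3), using an estimator that optimizes over permutations. Their efficient algorithm needs all $|f_{ij}|$ to be equal, is analyzed under sampling with replacement, and loses logarithmic factors. They list the statistical–computational gap for the general model as an open problem. Three difficulties stand in the way.

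**Rate of convergence.** When the $|f_{ij}|$ vary, counting wins can be inconsistent. Divide the items into bottom, middle and top thirds. Let $|f_{ij}|=1$ between the middle and bottom thirds and $|f_{ij}|=2\lambda$ elsewhere. If $\lambda<1/10$, every middle item has a larger expected score than every top item. Comparing an item with an estimated reference group is also delicate, since a fraction of order $\lambda$ of misplaced references can reverse the sign of the average outcome.

**Inference.** The achievable error depends on the weakest comparisons, whose strength is unknown. A useful error bound should stay valid even if some comparisons carry no information.

**Computation.** Minimizing the number of disagreements with the data is NP-hard in the worst case (Alon, 2006). For $p=1$, the algorithm of Braverman and Mossel has a running time whose exponent grows as $\lambda\to0$.

| Method | Noise | Sampling | Kendall error | Time |
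|---|---|---|---|---|
| Braverman and Mossel (2008) | fixed $\lambda$ | $p=1$ | $O(n)$ | $n^{O(\lambda^{-4})}$ |
| Geissmann et al. (2025) | error probability below $1/4$ | $p=1$ | $O(n)$ | $O(n\log n)$ |
| Mao et al. (2018), minimax estimator | (1.3) | any $p$ | $O(n/(p\lambda^2))$ | no polynomial bound known |
| Mao et al. (2018), multistage sorting | equal errors, fixed $\lambda$ | with replacement | $\widetilde O(n/p)$ | polynomial |
| Graf et al. (2024) | (1.3) and monotone $f$ | partial | $\widetilde O(n/(p\lambda^2))$ | polynomial |
| **STH, Corollary 3** | (1.3) | any $p$ | $O(n/(p\lambda^2))$ | polynomial |

*Table 1. The notation $\widetilde O$ hides logarithmic factors. Under sampling with replacement, $p$ stands for the number of comparisons per pair.*

*Main contributions.* We build on the sequential-test bisection of Yu, Banerjee and Ritov (2025) for scalar root finding. Their method samples until a sign test stops and then halves an interval. Its validity rests on a sign condition, while the unknown signal strength determines only how long each stage lasts.

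Condition (1.2) makes $\theta_i$ the sign change of the $i$th row of $f$. Sorting is therefore a system of $n$ root-finding problems whose design points, the ranks of the other items, are themselves unknown. We replace the scalar test by a joint test, in which a relaxed ranking must win, with a margin, on the pairs where it contradicts any competitor.

Theorem 2 bounds the error of the resulting procedure for every signal profile, and Theorem 6 gives the matching lower bound. Corollary 3 closes the gap for the general noisy sorting model, with or without replacement. To our knowledge, it is the first polynomial-time guarantee of exact minimax order for all $p$ and $\lambda$, even when the error probabilities are equal.

***Organization.*** Section 2 reviews related work and Section 3 describes STH. Section 4 gives the upper and lower bounds, and Section 5 treats confidence sequences. All proofs are in the appendix.

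### 1.1 Notation

For $x,y\in\mathbb R^n$, put $F(x,y)=\sum_i|x_i-y_i|$. For rankings $\sigma$ and $\theta$, the Kendall distance $d_{\rm KT}(\sigma,\theta)$ counts the pairs that they order differently. Diaconis and Graham (1977) proved that

$$d_{\rm KT}(\sigma,\theta)\le F(\sigma,\theta)\le2\,d_{\rm KT}(\sigma,\theta).\tag{1.4}$$

Sums over pairs run over ordered pairs. The letters $c,C$ denote positive absolute constants whose values may vary. We fix $K=2^{12}$. A second absolute constant $L\ge K$ is fixed after Lemma 10.

## 2 Related work

*Noisy sorting.* Klein et al. (2011) and Geissmann et al. (2025) give fast algorithms when all pairs are available and the error probability is below a fixed constant. Makarychev, Makarychev and Vijayaraghavan (2013) approximate the disagreement objective in semi-random models with partial information. The multistage algorithm of Mao, Weed and Rigollet (2018) is our closest predecessor, and we share its use of fresh data at each stage. They conjecture that its guarantee persists without replacement. We treat that sampling scheme with a different algorithm.

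*Strong stochastic transitivity.* Shah et al. (2017) study matrices $f$ that are monotone in both indices once the items are sorted. Under this assumption, Graf, Carpentier and Verzelen (2024) estimate level sets efficiently, at rates that are optimal up to logarithms. We do not assume monotonicity.

*Convex relaxations.* Hazan, Kale and Shalev-Shwartz (2012) use semidefinite relaxations of permutation comparison matrices for online prediction. Ailon, Begleiter and Ezra (2014) improve a ranking iteratively by treating pairs according to their distance in the current order, given an optimization oracle. Our noise bound follows Guédon and Vershynin (2016) in applying Grothendieck's inequality to sparse random matrices. It separates large from small coordinates in the spirit of Feige and Ofek (2005).

*Sequential tests.* Confidence sequences go back to Darling and Robbins (1967), and estimators built from pairwise tests between hypotheses go back to Le Cam and Birgé (see Birgé, 2006). From Yu, Banerjee and Ritov (2025) we take the scheme of testing and halving, together with the adaptation and coverage that it yields. That paper does not consider ranking.

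## 3 Sequential-test halving

The procedure maintains a ranking $\sigma$ and a radius $r$, with the aim that $F(\sigma,\theta)\le nr$ at all times. It reads the observed comparisons in a random order, and a clock $u$ records how many have been used.

> **Algorithm 1 (STH).** The input consists of the observed comparisons and $p$.
>
> 1. Give each observed pair an independent time $U_{ij}=U_{ji}$, uniform on $(0,p]$. Let $\sigma$ be any ranking, and set $r=n$ and $u=0$.
> 2. If $r<K$, go to step 6. Otherwise begin a stage: form the set $\mathcal X$ of Section 3.1 and set $q=1/r$.
> 3. If $u+q>p/(2K)$, go to step 6.
> 4. Apply the test of Section 3.2 to the comparisons with times in $(u,u+q]$. If it does not accept, double $q$ and return to step 3.
> 5. Replace $\sigma$ by the ranking of the scores (3.6), breaking ties arbitrarily. Replace $r$ by $r/2$ and $u$ by $u+q$, and return to step 2.
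> 6. Output $\widehat\theta=\sigma$ and $\widehat r=r$.

### 3.1 Relaxed rankings

Fix a stage and relabel the items so that $\sigma_i=i$. The *scales* are the numbers $D=2^m r/K<n$ with $m=0,1,\dots$. For each scale put

$$h=D/K,\qquad \mathcal P_D=\{(i,j):D\le|i-j|<2D\},\qquad s_D=\lfloor n\min\{1,r/h\}\rfloor .$$

Let $\mathcal P$ be the union of the sets $\mathcal P_D$. Since $D\ge1$, each item has at most $4D$ partners in $\mathcal P_D$. Also $1\le s_D\le n$.

At scale $D$, partition the real line into the cells

$$J_0=(-h,h),\qquad J_k=[kh,(k+1)h)\ \ (1\le k<K^2),\qquad J_{K^2}=[K^2h,\infty),$$

and $J_{-k}=-J_k$. Assigning cell $k$ to item $i$ expresses the guess $\theta_i-i\in J_k$. For $(i,j)\in\mathcal P_D$, define

$$\varphi_{ij}(k,l)=\mathbf 1\{x-y\ge h\text{ for all }x\in i+J_k,\ y\in j+J_l\}.$$

Thus two guesses either assert an order for the pair or abstain. Because $|i-j|\ge Kh$, we have $\varphi_{ij}(0,0)=\mathbf 1\{i>j\}$.

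We relax the guesses as follows. For each scale, take a positive semidefinite matrix $G=G^D$ indexed by the couples $(i,k)$ with $k\ne0$. Its diagonal entries $g_{ik}$ must satisfy

$$\sum_k g_{ik}\le1\ \text{ for each }i,\qquad \sum_{i,k}g_{ik}\le s_D.\tag{3.1}$$

For $(i,j)\in\mathcal P_D$, write $\varphi=\varphi_{ij}$ and set

$$\begin{aligned}X_{ij}={}&\varphi(0,0)+\sum_{k\ne0}g_{ik}\{\varphi(k,0)-\varphi(0,0)\}+\sum_{l\ne0}g_{jl}\{\varphi(0,l)-\varphi(0,0)\}\\&+\sum_{k,l\ne0}G_{ik,jl}\{\varphi(k,l)-\varphi(k,0)-\varphi(0,l)+\varphi(0,0)\}.\end{aligned}\tag{3.2}$$

If $G=zz^\top$ with $z_{ik}=\mathbf 1\{k_i=k\}$, this reduces to $X_{ij}=\varphi_{ij}(k_i,k_j)$.

The set $\mathcal X$ consists of the arrays $(X_{ij})_{(i,j)\in\mathcal P}$ of the form (3.2) that satisfy

$$X_{ij}\ge0,\qquad X_{ij}+X_{ji}\le1,\qquad \sum_{\mathcal P}(1-X_{ij}-X_{ji})\le\frac{200\,nr}{K}.\tag{3.3}$$

The last constraint limits abstention. The set $\mathcal X$ is compact and convex.

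### 3.2 Within-stage sequential test

Let $\mathcal A$ be the set of pairs in $\mathcal P$ that were not observed by time $u$. For $(i,j)\in\mathcal A$, let $Z_{ij}=Y_{ij}$ if the pair is observed with a time in $(u,u+q]$, and let $Z_{ij}=0$ otherwise. Define a drift and a threshold by

$$\tau_q=L\sqrt{q/r},\qquad \Lambda_q=\tau_q\,nr/K.\tag{3.4}$$

For $X,T\in\mathcal X$, the test statistic is

$$S_q(X,T)=\sum_{\mathcal A}X_{ij}T_{ji}\,(Z_{ij}-\tau_q).\tag{3.5}$$

It involves only pairs on which $X$ contradicts $T$. Let $V=\max_{X\in\mathcal X}\min_{T\in\mathcal X}S_q(X,T)$. The test computes an array $\widehat X\in\mathcal X$ and a number $\widehat V$ such that

$$V-\Lambda_q\le\widehat V\le\min_{T\in\mathcal X}S_q(\widehat X,T).$$

It accepts if $\widehat V\ge-2\Lambda_q$. On acceptance, the scores are

$$a_i=1+\sum_{j:(i,j)\in\mathcal A}\widehat X_{ij}+\#\{j<i:(i,j)\notin\mathcal A\}.\tag{3.6}$$

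The true ranking has a representative in $\mathcal X$ that asserts only correct orders. Any array that contradicts it often must fail the test, because of the drift. Conversely, the representative passes once the signal exceeds the drift. Both conclusions are unaffected by how unequal the $|f_{ij}|$ are.

**Proposition 1.** *Suppose that (1.1) and (1.2) hold. There is an event $E$ of probability at least $1-Ce^{-\sqrt n}$ on which the following statements hold.*

1. *Every pair $(\sigma,r)$ held by Algorithm 1 satisfies $F(\sigma,\theta)\le nr$.*
2. *Suppose that a stage has radius $r$, and that $|f_{ij}|\ge\beta$ whenever $|\theta_i-\theta_j|\ge r/K^2$. Then every test performed in that stage with $qr\beta^2\ge L^2$ accepts.*

## 4 Convergence theory

We allow the signal to weaken for items that are close in rank.

**Assumption 1 (Signal profile).** For a nondecreasing function $b:\{1,\dots,n\}\to[0,1]$,

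$$\operatorname{sign}(\theta_i-\theta_j)f_{ij}\ge b(|\theta_i-\theta_j|)\quad\text{for all }i\ne j.$$

Let $\mathcal M(b)$ be the set of $(\theta,f)$ that satisfy Assumption 1. Define the critical distance

$$k_\star=\min\{k<n:\ p\,k\,b(k)^2\ge1\},\tag{4.1}$$

with $k_\star=n$ if the set is empty. An item has about $pk$ observed comparisons with items at distance of order $k$. So $k_\star$ is the first distance at which these comparisons have a signal-to-noise ratio of order one.

### 4.1 Rates for general signal profiles

**Theorem 2.** *Algorithm 1 runs in time polynomial in $n$ and does not use $b$. For every profile $b$ and every $(\theta,f)\in\mathcal M(b)$, with probability at least $1-Ce^{-\sqrt n}$,*

$$F(\widehat\theta,\theta)\le n\widehat r\qquad\text{and}\qquad\widehat r\le Ck_\star .$$

*In particular, $\mathbb E\,d_{\rm KT}(\widehat\theta,\theta)\le Cnk_\star$.*

The constant profile gives the answer to the open problem.

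**Corollary 3.** *Under (1.3), for all $p\in(0,1]$ and $\lambda\in(0,1/2]$,*

$$\mathbb E\,d_{\rm KT}(\widehat\theta,\theta)\le C\min\Big\{\frac{n}{p\lambda^2},\,n^2\Big\}.$$

*Suppose instead that $N\le\binom n2$ pairs are drawn uniformly with replacement and compared independently. Then a polynomial-time estimator that does not use $\lambda$ has risk at most $C\min\{n^3/(N\lambda^2),n^2\}$.*

**Example 4 (Vanishing signal).** Let $b(k)=c_0(k/n)^\gamma$ with $c_0\in(0,1]$ and $\gamma>0$. The risk is at most

$$Cn^2\min\{1,(c_0^2pn)^{-1/(2\gamma+1)}\}.$$

Neither $\gamma$ nor $c_0$ has to be known, and adapting to them costs only an absolute constant.

**Example 5 (Indistinguishable neighbors).** Let $b(k)=0$ for $k<k_0$ and $b(k)=\beta>0$ otherwise. Comparisons between nearby items may then be anything from fair coin flips to error-free reports. The average rank error is at most $C\max\{k_0,1/(p\beta^2)\}$.

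### 4.2 Minimax optimality

The upper bound cannot be improved by an estimator that knows $b$ and has unlimited computing time.

**Theorem 6.** *For every $n$, $p$ and profile $b$ with $k_\star\ge3$,*

$$\inf_{\widetilde\theta}\ \sup_{(\theta,f)\in\mathcal M(b)}\mathbb E\,d_{\rm KT}(\widetilde\theta,\theta)\ge c\,nk_\star .$$

For constant profiles, this rate is due to Mao, Weed and Rigollet (2018). Some restriction on $k_\star$ is needed, since a complete set of noiseless comparisons determines $\theta$ exactly.

## 5 Confidence sequences for the ranking

Let $(\sigma_t,r_t)$ be the ranking and radius after $t$ completed stages, so that $r_t=2^{-t}n$. Define

$$\mathcal C_t=\{\pi:\ \pi\text{ is a ranking and }d_{\rm KT}(\pi,\sigma_t)\le nr_t\}.$$

**Definition 7.** Random sets $\mathcal C_t$ form a $(1-\Delta)$ confidence sequence if, with probability at least $1-\Delta$, they all contain $\theta$.

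**Corollary 8.** *Under the sign condition (1.2) alone, the sets $\mathcal C_t$ produced by Algorithm 1 form a $(1-Ce^{-\sqrt n})$ confidence sequence. Under Assumption 1, on the same event, the last set has radius at most $Cnk_\star$.*

The user may therefore stop at any data-dependent time and report the current set. If the comparisons are uninformative, the stages do not finish and the reported set stays large. If they are informative, its radius has the order of the minimax estimation error.

## 6 Concluding remarks

The general noisy sorting model has no statistical–computational gap in Kendall distance, up to absolute constants. One polynomial-time procedure attains the optimal order for all signal profiles and certifies its own error.

The constants in our analysis are very large and the algorithm solves large semidefinite programs, so the result establishes tractability without yet giving a practical method. We control the average rank error, whereas several algorithms in Table 1 also control the largest error under their stronger assumptions. An optimal bound on the largest error under (1.3) remains to be found. We do not address estimation of the whole matrix $f$ under strong stochastic transitivity.

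## Appendix

Appendix A derives the rates and the coverage statement from Proposition 1. Appendix B proves that proposition and the running-time bound. Appendix C proves the lower bound.

## A Rates and coverage

**Proof of Theorem 2.** The running time is bounded in Lemma 12. Work on the event $E$ of Proposition 1, whose first part gives $F(\widehat\theta,\theta)\le n\widehat r$.

Put $r_0=8KL^2k_\star$. We show that $\widehat r<r_0$. This is immediate if $r_0>n$. Otherwise $k_\star<n$, and $\beta=b(k_\star)$ satisfies $pk_\star\beta^2\ge1$.

Consider a stage with $r\ge r_0$. Since $L\ge K$, we have $r/K^2\ge k_\star$, so the second part of Proposition 1 applies with this $\beta$. Unless step 3 intervenes, the stage ends no later than at the first $q\ge L^2/(r\beta^2)$. The value of $q$ starts at $1/r$ and doubles, so throughout the stage

$$q\le\frac{2L^2}{r\beta^2}\le\frac{2L^2pk_\star}{r}.$$

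The radii form a geometric progression. Summing this bound over all stages with $r\ge r_0$ gives at most

$$\frac{4L^2pk_\star}{r_0}=\frac{p}{2K}.$$

By induction over the stages, step 3 never intervenes in any of them. All of them are completed, and so $\widehat r<r_0$.

Finally, (1.4) gives $\mathbb E\,d_{\rm KT}(\widehat\theta,\theta)\le nr_0+Cn^2e^{-\sqrt n}\le Cnk_\star$. ∎

**Proof of Corollary 3.** For $b\equiv2\lambda$ we have $k_\star\le\min\{n,\lceil1/(4p\lambda^2)\rceil\}$. Since $4p\lambda^2\le1$, the first claim follows.

For sampling with replacement we may assume $N\ge n$, since the bound is trivial otherwise. Extend the sample to an infinite sequence and draw an independent $N'\sim\operatorname{Poisson}(N/2)$. Among the first $N'$ comparisons, keep the first outcome of each pair. This produces model (1.1) with

$$p=1-e^{-N/(n(n-1))}\ge N/(2n^2).$$

Apply Algorithm 1 to these data if $N'\le N$, and return any ranking otherwise. The second case has probability at most $e^{-N/6}$, so it adds at most $n^2e^{-n/6}\le C$ to the risk. ∎

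**Proof of Corollary 8.** Coverage follows from the first part of Proposition 1 and (1.4). The radius bound was proved on $E$ in the proof of Theorem 2. ∎

## B Auxiliary results

For the analysis, give each unobserved pair a time uniform on $(p,1]$. The times of all unordered pairs are then independent and uniform on $(0,1]$, and they are independent of the outcomes.

Fix a stage and use the labeling $\sigma_i=i$. Put $d_i=|\theta_i-i|$. At each scale, let $k_i$ be the cell index with $\theta_i-i\in J_{k_i}$, and define

$$X^\star_{ij}=\varphi_{ij}(k_i,k_j),\qquad(i,j)\in\mathcal P_D.$$

### B.1 Representing the true ranking

**Lemma 9.** *If $X^\star_{ij}=1$, then $\theta_i-\theta_j\ge r/K^2$. If $F(\sigma,\theta)\le nr$, then $X^\star\in\mathcal X$ and*

$$\sum_{\mathcal P}(1-X^\star_{ij}-X^\star_{ji})\le176\,nr/K.\tag{B.1}$$

**Proof.** The first claim follows from the definition of $\varphi_{ij}$, because $h\ge r/K^2$. It also gives $X^\star_{ij}+X^\star_{ji}\le1$.

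We have $k_i\ne0$ exactly when $d_i\ge h$, and this holds for at most $s_D$ items. Hence $G=zz^\top$ with $z_{ik}=\mathbf 1\{k_i=k\}$ satisfies (3.1) and generates $X^\star$. It remains to prove (B.1).

Consider $(i,j)\in\mathcal P_D$ with $X^\star_{ij}=X^\star_{ji}=0$. There are two cases.

*One of the two cells is unbounded.* Then $\max(d_i,d_j)\ge K^2h=KD$. There are at most $8D\,\#\{i:d_i\ge KD\}$ such ordered pairs.

*Both cells are bounded.* Each has diameter at most $2h$, so abstention forces $|\theta_i-\theta_j|<5h$. Then $d_i+d_j\ge D-5h\ge D/2$, and so $\max(d_i,d_j)\ge D/4$. An item has at most $10h$ other items within true distance $5h$. There are therefore at most $20h\,\#\{i:d_i\ge D/4\}$ such ordered pairs.

The scales not exceeding a number $x$ sum to at most $2x$. Summing both counts over the scales gives at most

$$\sum_i\Big(8\cdot\frac{2d_i}{K}+\frac{20}{K}\cdot8d_i\Big)=\frac{176}{K}\sum_id_i.\qquad∎$$

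### B.2 Uniform control of the noise

The starting time $u$ of a stage takes finitely many values. The event that it equals $v$ is determined by the pairs with times at most $v$ and their outcomes. Given the history at the start of the stage, the remaining unordered pairs are therefore independent. Their times are uniform on $(u,1]$ and their outcomes have their original laws. The set $\mathcal A$, the set $\mathcal X$ and the array $X^\star$ are fixed under this conditioning.

Let $qr\ge1$ and $u+q\le p/(2K)$. Put $q'=q/(1-u)\in[q,2q]$. For $(i,j)\in\mathcal A$, the variable

$$\xi_{ij}=Z_{ij}-q'f_{ij}=-\xi_{ji}$$

is centered, is bounded by $2$ in absolute value, and has variance at most $2q$. Set $\xi_{ij}=0$ outside $\mathcal A$.

We use three standard facts (see Vershynin, 2018).

* *Bernstein's inequality with a union bound.* Consider at most $e^{Cx}$ fixed arrays $(w_{ij})$, each with $\sum w_{ij}^2\le v$ and $\max|w_{ij}|\le m$. With probability at least $1-2e^{-x}$, all of them satisfy
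$$\Big|\sum w_{ij}\xi_{ij}\Big|\le C'\big(\sqrt{qvx}+mx\big),\tag{B.2}$$
where $C'$ depends only on $C$.
* *Grothendieck's inequality.* For a real matrix $(m_{ij})$ and vectors $u_i,v_j$ of norm at most one,
$$\Big|\sum m_{ij}\langle u_i,v_j\rangle\Big|\le2\max_{x,y\in\{-1,1\}^n}\Big|\sum m_{ij}x_iy_j\Big|.$$
* *Nets.* A symmetric convex body of dimension $m$ contains a set $\mathcal N$ of at most $5^m$ points such that the body lies in $2\operatorname{conv}(\mathcal N)$.

**Lemma 10.** *There is an absolute constant $C_1\ge1$ with the following property. If $F(\sigma,\theta)\le nr$, then with conditional probability at least $1-C\log(2n)\,e^{-n^{2/3}}$,*

$$\sup_{X\in\mathcal X}\Big|\sum_{\mathcal A}X_{ij}X^\star_{ji}\,\xi_{ij}\Big|\le C_1n\sqrt{qr}.\tag{B.3}$$

**Proof.** Fix a scale $D$ and put

$$s=s_D,\qquad\varepsilon=s/n\in[1/n,1],\qquad H=n\varepsilon^{1/3}\ge n^{2/3},$$

$$\Gamma_D=n\big(\sqrt{qD}\,\varepsilon^{2/3}+\varepsilon^{1/4}\big).$$

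Note that $\sqrt{qDsH}+H\le\Gamma_D$. Substituting (3.2) splits the contribution of $\mathcal P_D$ into a bounded number of terms, because $K$ is an absolute constant. Each term involves a fixed array $M$ supported on $\mathcal P_D$, with $|M_{ij}|\le2$, which absorbs the factor $X^\star_{ji}$. We show that each term is at most $C\Gamma_D$ in absolute value, uniformly over $\mathcal X$, outside an event of probability $Ce^{-H}$.

*The constant term.* Its coefficients are $\varphi_{ij}(0,0)X^\star_{ji}$, which vanish when $k_i=k_j=0$. At most $8Ds$ of them are nonzero. Apply (B.2) with $x=H$.

*The linear terms.* These have the form $\sum_ig_{ik}\sum_jM_{ij}\xi_{ij}$, or the same form with the roles of $i$ and $j$ exchanged. By (3.1), the vector $(g_{ik})_i$ is a convex combination of indicators of sets of size at most $s$. There are at most $(e/\varepsilon)^{n\varepsilon}\le e^{CH}$ such sets. For each of them, the squared coefficients sum to at most $CDs$. Apply (B.2) with $x=H$.

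*The quadratic terms.* These have the form $\sum M_{ij}\xi_{ij}G_{ik,jl}$. Write $G$ as a Gram matrix, whose vectors have squared norms $g_{ik}$. Apply Grothendieck's inequality to the matrix with entries $M_{ij}\xi_{ij}\sqrt{g_{ik}g_{jl}}$. By (3.1), the term is at most $2\sup_{x,y\in\mathcal V}|B(x,y)|$ in absolute value, where

$$B(x,y)=\sum M_{ij}\xi_{ij}x_iy_j,\qquad\mathcal V=\{x\in\mathbb R^n:\|x\|_\infty\le1,\ \|x\|_2^2\le s\}.$$

Write $x=x'+x''$, where $x'$ retains the coordinates that exceed $\varepsilon^{1/4}$ in absolute value. Split $y$ in the same way. All four pieces lie in $\mathcal V$, and

$$B(x,y)=B(x',y')+B(x'',y)+B(x',y'').$$

The vectors $x'$ and $y'$ have at most $n\sqrt\varepsilon$ nonzero coordinates. Take a net of the section of $\mathcal V$ on each possible support. The logarithm of the number of pairs of net points is at most

$$Cn\sqrt\varepsilon\,\log(e/\varepsilon)\le CH.$$

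For each pair, the squared coefficients sum to at most $CDs$. So (B.2) with $x=H$, together with bilinearity, gives $|B(x',y')|\le C\Gamma_D$ uniformly.

For the other two terms, take nets of $\mathcal V$ and of $\mathcal V\cap[-\varepsilon^{1/4},\varepsilon^{1/4}]^n$. There are at most $25^n$ pairs of net points. For each pair, the coefficients are at most $2\varepsilon^{1/4}$ in absolute value and their squares sum to at most $C\sqrt\varepsilon\,Ds$. Applying (B.2) with $x=n$ gives the uniform bound

$$Cn\big(\sqrt{qD}\,\varepsilon^{3/4}+\varepsilon^{1/4}\big)\le C\Gamma_D.$$

*Summation over scales.* Put $R=D/r$. Then $\varepsilon\le r/h=K/R$, so

$$\Gamma_D\le Cn\big(\sqrt{qr}\,R^{-1/6}+R^{-1/4}\big).$$

The values of $R$ lie in a geometric progression starting at $1/K$. Since $qr\ge1$, it follows that $\sum_D\Gamma_D\le Cn\sqrt{qr}$. There are at most $\log_2(2n)$ scales, and a union bound completes the proof. ∎

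We now fix $L=KC_1$. By (3.4), the right side of (B.3) equals $\Lambda_q$.

### B.3 Comparisons used in earlier stages

A pair used in an earlier stage is no longer available, and the current ranking depends on which pairs these are. The next lemma controls them simultaneously for all rankings.

**Lemma 11.** *With probability at least $1-2(2/e)^n$, the following holds for every ranking $\sigma$ and every $r\ge K$ with $F(\sigma,\theta)\le nr$. At most $16nr/K$ ordered pairs have $U_{ij}\le1/(2K)$ and are ordered differently by $\sigma$ and $\theta$.*

**Proof.** Let $N_i^+(m)$ count the items $j$ with $0<\theta_j-\theta_i\le m$ and $U_{ij}\le1/(2K)$. Put

$$O_i^+=\max_{m\ge0}\{N_i^+(m)-m/K\}.$$

Since $\{1+(e-1)/(2K)\}e^{-1/K}\le1$, the process $\exp\{N_i^+(m)-m/K\}$ is a supermartingale in $m$. The maximal inequality gives $\mathbb P(O_i^+>x)\le e^{-x}$, and hence $\mathbb Ee^{O_i^+/2}\le2$.

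The variables $O_i^+$ depend on disjoint sets of pairs, so they are independent. Markov's inequality gives $\sum_iO_i^+\le2n$ with probability at least $1-(2/e)^n$. Define $N_i^-$ and $O_i^-$ in the same way using the items below $i$. They obey the same bound.

If $\sigma$ and $\theta$ order $i$ and $j$ differently, then $|\theta_i-\theta_j|\le d_i+d_j\le2\max(d_i,d_j)$. Charge the pair to an item with the larger displacement. The required count is then at most

$$2\sum_i\{N_i^+(2d_i)+N_i^-(2d_i)\}\le\frac8K\sum_id_i+8n\le\frac{16nr}{K}.\qquad∎$$

### B.4 Proof of Proposition 1

There are at most $\log_2(2n)$ stages, and at most $\log_2(2n)$ values of $q$ in each. Let $E$ be the event that Lemma 11 holds, and that (B.3) holds for every admissible $q$ in every stage that begins with $F(\sigma,\theta)\le nr$. By conditioning at the start of each stage and a union bound,

$$\mathbb P(E^c)\le2(2/e)^n+C\log^3(2n)\,e^{-n^{2/3}}\le Ce^{-\sqrt n}.$$

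Work on $E$. The initial pair $(\sigma,r)$ satisfies $F(\sigma,\theta)\le nr$. Suppose that this inequality holds at the start of a stage, so that $X^\star\in\mathcal X$ by Lemma 9.

*Acceptance halves the radius.* Suppose that the test accepts, and put

$$W=\sum_{\mathcal A}\widehat X_{ij}X^\star_{ji}.$$

If $X^\star_{ji}=1$, then $\theta_j>\theta_i$, and so $f_{ij}\le0$ by (1.2). Taking $T=X^\star$ in the test and using (B.3) gives

$$-2\Lambda_q\le S_q(\widehat X,X^\star)=\sum_{\mathcal A}\widehat X_{ij}X^\star_{ji}\,(q'f_{ij}+\xi_{ij}-\tau_q)\le\Lambda_q-\tau_qW.$$

Therefore $W\le3nr/K$.

Define $P_{ij}=\widehat X_{ij}$ on $\mathcal A$ and $P_{ij}=\mathbf 1\{i>j\}$ on all other pairs. Put $e_{ij}=|P_{ij}-\mathbf 1\{\theta_i>\theta_j\}|$. Since $a_i=1+\sum_{j\neq i}P_{ij}$, we have $F(a,\theta)\le\sum e_{ij}$. We bound this sum over three sets of pairs.

* Pairs outside $\mathcal P$ have $|i-j|<r/K$. They contribute at most $2nr/K$.
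* Pairs in $\mathcal P\setminus\mathcal A$ have $U_{ij}\le u\le1/(2K)$. By Lemma 11, they contribute at most $16nr/K$.
* For $(i,j)\in\mathcal A$ with $\theta_i<\theta_j$, we have $X^\star_{ij}=0$. Hence
$$e_{ij}=\widehat X_{ij}\le\widehat X_{ij}X^\star_{ji}+(1-X^\star_{ij}-X^\star_{ji}),$$
$$e_{ji}=e_{ij}+(1-\widehat X_{ij}-\widehat X_{ji}).$$
By the bound on $W$, (B.1) and (3.3), the pairs in $\mathcal A$ contribute at most $\{2(3+176)+200\}nr/K=558\,nr/K$.

Thus $F(a,\theta)\le576\,nr/K\le nr/4$. The ranking $\sigma'$ of the scores minimizes $F(\cdot,a)$ over all permutations, by the rearrangement inequality for convex costs. Consequently

$$F(\sigma',\theta)\le F(\sigma',a)+F(a,\theta)\le2F(a,\theta)\le nr/2.$$

This proves the first statement by induction.

*A sufficient signal forces acceptance.* Under the hypothesis of the second statement, Lemma 9 shows that $X^\star_{ij}=1$ implies $f_{ij}\ge\beta$. If $qr\beta^2\ge L^2$, then $q'\beta\ge\tau_q$. For every $T\in\mathcal X$, it follows that

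$$S_q(X^\star,T)\ge\sum_{\mathcal A}X^\star_{ij}T_{ji}\,\xi_{ij}=-\sum_{\mathcal A}T_{ij}X^\star_{ji}\,\xi_{ij}\ge-\Lambda_q.$$

The equality exchanges $i$ and $j$, and the last inequality is (B.3). So $V\ge-\Lambda_q$ and $\widehat V\ge-2\Lambda_q$, and the test accepts. ∎

### B.5 Running time

**Lemma 12.** *Algorithm 1 can be implemented in time polynomial in $n$.*

**Proof.** There are $O(\log^2n)$ tests. Each involves $O(\log n)$ matrices $G^D$ of dimension $O(n)$, subject to semidefinite constraints and polynomially many linear inequalities. The feasible region is bounded.

The region also contains a ball of inverse-polynomial radius. To see this, take $G^D=\delta I$ at every scale, with $\delta=c/n^2$ and $c$ small. For $(i,j)\in\mathcal P_D$, the cell $k=K^2$ has $\varphi_{ij}(k,0)=1$, so $X_{ij}\ge\delta$. The cell $J_k$ that contains $j-i$ has $k\neq0$ and $\varphi_{ij}(k,0)=\varphi_{ji}(0,k)=0$. Hence

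$$\delta\le1-X_{ij}-X_{ji}\le4K^2\delta.$$

All the inequalities in (3.1) and (3.3) therefore hold with inverse-polynomial slack.

The map $X\mapsto\min_TS_q(X,T)$ is concave and has a polynomially bounded Lipschitz constant. Evaluating it is a semidefinite program over the same region. The ellipsoid method optimizes a Lipschitz concave function to inverse-polynomial accuracy in polynomial time, given approximate function values and a bounded convex body with a separation oracle and a known inner ball (Grötschel, Lovász and Schrijver, 1988). We apply it both to evaluate this map and to maximize it. The required accuracy is $\Lambda_q\ge1$, so this yields $\widehat X$ and $\widehat V$. ∎

## C Minimax lower bound

**Proof of Theorem 6.** We use Assouad's method. Put $k=\lfloor(k_\star-1)/2\rfloor$ and $\beta=b(2k)$. Then $k\ge k_\star/4$ and $2k<k_\star$. The definition (4.1) gives $p\beta^2<1/(2k)$.

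Divide the first $2km$ items, where $m=\lfloor n/(2k)\rfloor$, into consecutive groups of size $2k$. In each group, couple every item $i$ in the first half with item $i+k$. There are $mk\ge n/4$ couples. For $\omega\in\{0,1\}^{mk}$, obtain $\theta^\omega$ from the identity by swapping the ranks within the couples selected by $\omega$. Set

$$f^\omega_{ij}=\begin{cases}\beta\operatorname{sign}(\theta^\omega_i-\theta^\omega_j),&i,j\text{ in the same group},\\ \operatorname{sign}(\theta^\omega_i-\theta^\omega_j),&\text{otherwise}.\end{cases}$$

Because $b$ is nondecreasing and bounded by one, $(\theta^\omega,f^\omega)\in\mathcal M(b)$.

Changing one coordinate of $\omega$ alters the laws of at most $4k$ unordered pairs. For each altered pair, the Hellinger affinity between the two observation laws is

$$1-p+p\sqrt{1-\beta^2}\ge1-p\beta^2\ge1-\frac1{2k}.$$

The affinity between the two full data distributions is therefore at least $(1-1/(2k))^{4k}\ge1/16$. The two error probabilities of any test sum to at least half the squared affinity, which is at least $1/512$.

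The two possible ranks of the first item $i$ in a couple differ by $k$. An estimate with $|\widetilde\theta_i-\theta_i^\omega|<k/2$ thus identifies the corresponding coordinate of $\omega$. Averaging over a uniform $\omega$ gives

$$\mathbb E|\widetilde\theta_i-\theta^\omega_i|\ge\frac k2\cdot\frac1{1024}.$$

Summing over the couples yields $\mathbb EF(\widetilde\theta,\theta^\omega)\ge c\,nk_\star$. Inequality (1.4) completes the proof. ∎
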